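\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Heavy-tailed random matrices without outliers:\\ large deviations and the range of the Fr\'echet law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The top eigenvalue of an $N\times N$ Wigner matrix with tail exponent $2<\mu<4$ diverges with $N$ and has Fr\'echet fluctuations. We compute the very small probability that it stays below a fixed level $x>2$. For all symmetric regularly varying entries we prove a large deviation principle, with speed $N^{2-\mu/2+o(1)}$ and an explicit rate function. For smooth tails we obtain an estimate that is uniform from this regime to the right tail, and we compute the second term of the expansion. A threshold appears at $\mu=3$. Above it, the Poisson formula for independent outliers gives the probability up to a factor $1+o(1)$. For an inverse cubic tail the formula is wrong by an explicit power of $N$, and for $\mu<3$ by an explicit stretched exponential.
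\end{abstract}

\section{Introduction}

The maximum of many independent variables obeys a rule that is much stronger than convergence to a limit law. If on average $K$ of the variables exceed a high level, the probability that none does is close to $e^{-K}$, and this remains true far into the regime where $K$ is large. For correlated variables, such as eigenvalues, the two statements have to be examined separately. The few largest values may be nearly independent, while pushing the maximum far down forces many of them to move together.

Wigner matrices whose entries have a power-law tail of exponent $\mu$ are a natural place to study this question. Biroli, Bouchaud and Potters \cite{BBP1,BBP2} argued that each entry of modulus $S>1$ produces an eigenvalue $S+1/S$ outside the semi-circle. They deduced that the top eigenvalue is Fr\'echet for $\mu<4$, Tracy-Widom for $\mu>4$, and follows a deformed Fr\'echet law at $\mu=4$. These predictions are now theorems. Auffinger, Ben Arous and P\'ech\'e \cite{ABP} extended Soshnikov's result \cite{Sosh} from $\mu<2$ to $\mu<4$. Lee and Yin \cite{LY} found the exact condition for the Tracy-Widom limit. Diaconu \cite{Dia} settled the marginal case, and Han \cite{Han} extended it to sparse, band and covariance matrices. These are limit theorems in distribution. When $\mu<4$, they say about a bounded top eigenvalue only that its probability tends to zero.

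Rare events are well understood in other ensembles. Large deviations of the top eigenvalue are known for Gaussian matrices \cite{BDG,DM} and for the rotationally invariant Cauchy ensemble \cite{MSVV}. Upward deviations are known for sub-Gaussian \cite{CDG} and stretched exponential \cite{Aug} entries. Closest to our problem are the lower tails for sparse random graphs \cite{BBG,GHN}, where many localised outliers must also be suppressed, and where the leading order of $\log\log(1/\PP)$ was found. We know of no corresponding result for Wigner matrices with power-law entries.

The aim of this paper is to determine these probabilities, and to find out how far the picture of independent outliers can be trusted. The results are stated in Section 2 and proved in Sections 3 to 7.

\section{Top Eigenvalues and the Poisson Formula}

Let $M$ be a real symmetric $N\times N$ matrix with $M_{ij}=\xi_{ij}/\sqrt N$, where the $\xi_{ij}$, $i\le j$, are independent copies of a variable $\xi$. We use two hypotheses.
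\begin{itemize}
\item[(H1)] $\xi$ is symmetric, $\EE\xi^2=1$, and $\PP(|\xi|>y)$ is regularly varying with index $-\mu$, where $\mu>2$.
\item[(H2)] In addition, $\xi$ has a bounded density $p$, which is positive and $C^1$ for large $y$, with $yp'(y)/p(y)\to-1-\mu$.
\end{itemize}
Normalised Student and symmetric Pareto laws satisfy both. For $x\ge2$ put
\[
S=S(x)=\frac{x+\sqrt{x^2-4}}2,\qquad K=K_N(x)=\frac{N^2}2\,\PP\big(|\xi|>S\sqrt N\big).
\]
Thus $S+1/S=x$, and $K$ is essentially the mean number of entries able to produce an eigenvalue above $x$. If these entries acted independently, $\PP(\lm\le x)$ would be $e^{-K}$. We call this the Poisson formula. On the logarithmic scale it needs no smoothness.

\begin{theorem}\label{ldp}
Assume (H1) and $2<\mu<4$. For each $x>2$, $-\log\PP(\lm\le x)=(1+o(1))K$. Moreover, $\lm$ satisfies a large deviation principle with speed $K_N(2)=N^{2-\mu/2+o(1)}$ and rate function equal to $S(x)^{-\mu}$ for $x\ge2$ and to $+\infty$ for $x<2$.
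\end{theorem}

For smooth tails, one estimate covers the large deviations, the typical fluctuations and the right tail. Set
\[
\eps=\frac{2K}N,\qquad \rho=\frac1N+N\,\EE\min\Big(\frac{\xi^4}{S^4N^2},1\Big).
\]

\begin{theorem}\label{unif}
Assume (H2) and fix $x_0>2$. Uniformly in $x_0\le x\le N$,
\[
-\log\PP(\lm\le x)=K\big[1+O(\rho+\eps\log N)\big].
\]
For $\mu<4$ one has $\rho=O(\eps+1/N)$, so the right side is $K+O\big((K+K^2\log N)/N\big)$.
\end{theorem}

The term $K^2\log N/N$ is really present, and its coefficient can be computed.

\begin{theorem}\label{second}
Assume (H2) and $2<\mu<4$. For each $x>2$,
\begin{equation}\label{main}
-\log\PP(\lm\le x)=K+(1+o(1))\,\frac{\mu^2\min(1,\mu-2)}{2(S^2-1)}\;\frac{K^2\log N}{N}.
\end{equation}
\end{theorem}

Consider for instance $p(y)=\mu A^\mu|y|^{-1-\mu}$ for large $|y|$, the normalisation of \cite{BBP2}. Then $K=(A/S)^\mu N^{2-\mu/2}$. For $\mu=4$, Theorem \ref{unif} gives the deformed Fr\'echet law $\exp(-A^4/S^4)$ on $x\ge x_0$ with an error $O(\log N/N)$. For $3<\mu<4$ it gives
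\[
\PP(\lm\le x)=(1+o(1))\exp\big[-(A/S)^\mu N^{2-\mu/2}\big],
\]
although both sides are smaller than any power of $N$. At $\mu=3$, Theorem \ref{second} produces a prefactor:
\[
\PP(\lm\le x)=N^{-\frac{9A^6}{2S^6(S^2-1)}+o(1)}\exp\big[-(A/S)^3\sqrt N\big].
\]
For $\mu<3$ the correction to the exponent is of order $N^{3-\mu}\log N$. In this family, therefore, the Poisson formula is asymptotically exact at fixed $x$ if and only if $\mu>3$.

The following heuristic, which is not used in the proofs, explains Eq.~(\ref{main}). Take two entries at relative distances $d,d'$ below the threshold $S$. They are coupled through the rest of the matrix by an element $g$ of variance $1/(N(S^2-1))$. Level repulsion pushes an eigenvalue above $x$ when $dd'<g^2$, a region of area about $g^2\log N$. There are $\mu K$ entries per unit of $d$, so the extra cost is $\frac12(\mu K)^2\,\EE g^2\log N$. This is Eq.~(\ref{main}) for $\mu\ge3$. For $\mu<3$ the spacing $1/K$ is smaller than $g$. Many levels then mix, and the pair computation misses the factor $\mu-2$.

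The method is to switch on the large entries gradually, and to compute the probability that a new entry is rejected by the constraint $\lm<x$, which we call the wall. This is Widom's insertion method \cite{Widom}, known in percolation as the Margulis-Russo formula. The rejection probability is given by a cavity computation, in the spirit of \cite{CB}. The main difficulty is that the resolvent must be controlled exactly at the wall, under a conditioning of probability about $e^{-K}$.

\section{Large Entries and the Wigner Sea}

Only (H1) is used in this section and the next. We work with $X=M/S$ and put
\[
\sigma=1/S,\qquad z_0=x/S=1+\sigma^2,\qquad \gamma=\big(1-1/S(x_0)\big)^2/10,
\]
taking $x_0=x$ when $x$ is fixed. The entries of $X$ have variance $\sigma^2/N$, and $z_0-2\sigma\ge10\gamma$. The Stieltjes transform $m(\lambda)=2/(\lambda+\sqrt{\lambda^2-4\sigma^2})$ of the semi-circle law on $[-2\sigma,2\sigma]$ satisfies
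\[
m(z_0)=1,\qquad -m'(z_0)=1/(1-\sigma^2).
\]

Fix $\beta\in(0,1)$ with $2+2\beta<\mu$. Fix also $\delta>0$, sufficiently small in terms of $\mu,\beta,\gamma$. The constants $c$, $C$ and those in $O(\cdot)$ may depend on the law of $\xi$ and on the fixed parameters. Those in $O_*(\cdot)$ do not depend on $\delta$. We always take $N$ large. With $\Lambda(s)=N\PP(|X_{12}|>s)$, the finiteness of $\EE|\xi|^{2+2\beta}$ and Karamata's theorem give
\begin{equation}\label{rv}
\Lambda(1)=\eps\le\rho\le CN^{-\beta},\qquad \Lambda(s)/\eps\to s^{-\mu},\qquad N\EE\big[X_{12}^2;|X_{12}|>\delta\big]\le C\eps .
\end{equation}
Karamata's theorem also gives $\rho\le C(\eps+1/N)$ when $\mu<4$.

An entry is called \emph{large} if its modulus exceeds $\delta$. Given $t\in[0,1]$, we keep each large entry independently with probability $t$, and otherwise replace it by $0$. From now on $X$ denotes this thinned matrix, or its $n\times n$ corner with $n\le N$. The quantities $\eps,\rho,\Lambda$ keep their values at $t=1$. We write $X=W+B$, where $B$ contains the large entries.

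We shall use three standard inequalities.
\begin{itemize}
\item[(a)] If $f$ has total variation at most $V$, then $\PP(|\tr f(X)-\EE\tr f(X)|>Nr)\le Ce^{-cNr^2/V^2}$ \cite{GL}.
\item[(b)] A convex $1$-Lipschitz function $\Phi$ of independent variables bounded by $b$ satisfies $\PP(|\Phi-\EE\Phi|>r)\le Ce^{-cr^2/b^2}$ \cite{Tal}.
\item[(c)] Let a symmetric $n\times n$ matrix have independent symmetric entries bounded by $b$, with total variance at most $\sigma^2$ in each row. For $0<\eta\le1/2$, its norm exceeds $2(1+\eta)\sigma+r$ with probability at most $ne^{-c_\eta r^2/b^2}$ \cite{BvH}.
\end{itemize}

\subsection*{Adding rows}

Let $X'$ satisfy $\lm(X')<z$, and let $G'=(z-X')^{-1}$. Add a row with diagonal entry $h_0$ and off-diagonal part $h$. By the Schur complement formula, the top eigenvalue stays below $z$ if and only if
\[
u=z-h_0-h^TG'h>0 .
\]
Now add two rows, with off-diagonal parts $H=(h_1,h_2)$, joined by the entry $X_{12}=s$. The condition becomes
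\begin{equation}\label{schur}
\Sigma=\begin{pmatrix}u_1&-s-w\\-s-w&u_2\end{pmatrix}>0,\qquad u_i=z-X_{ii}-h_i^TG'h_i,\quad w=h_1^TG'h_2 .
\end{equation}
Equivalently, $u_1,u_2>0$ and $|s+w|<\sqrt{u_1u_2}$. We write $e_\pm=(1,\pm1)^T/\sqrt2$.

To separate the bulk from the outliers, take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,2\sigma+2\gamma]$ and to $0$ on $[2\sigma+3\gamma,\infty)$. For $z\in[z_0-\gamma,z_0]$ let
\begin{equation}\label{f}
f(\lambda)=\chi(\lambda)/(z-\lambda).
\end{equation}
This function is nonnegative. Its total variation and its derivatives of each order are bounded uniformly in $z$ and $\sigma$.

\subsection*{The sea under a rare conditioning}

We call a law $\QQ$ on $n\times n$ matrices \emph{tame} if
\[
\QQ(E)\le(1-\sqrt\rho)^{-k}\,\PP(E)
\]
for every $k$ and every event $E$ determined by $k$ given rows. In particular $\QQ(E)\le2^k\PP(E)$ for such events, and
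\begin{equation}\label{dom}
\QQ\le\exp(CN^{1-\beta/2})\,\PP .
\end{equation}
The law $\PP$ itself is tame. Other examples arise as follows. Let $\cD_j$ be a permutation invariant property of $j\times j$ matrices which passes to principal submatrices. Suppose that
\begin{equation}\label{crit}
\PP(\cD_{j+1})\ge(1-\sqrt\rho)\,\PP(\cD_j)\quad(0\le j<n),\qquad \PP(\cD_0)=1 .
\end{equation}
Then $\PP(\cdot\,|\,\cD_n)$ is tame, because $\PP(E\cap\cD_n)\le\PP(E)\PP(\cD_{n-k})$.

As in \cite{ABP,Dia}, we sort the entries by size. Put $b_0=N^{-1/2+\beta/8}$ and $b_1=N^{-\beta^2/8}$. Write $W=W_0+W_1+W_2$ according to whether the modulus of an entry lies in $[0,b_0]$, $(b_0,b_1]$ or $(b_1,\delta]$.

\begin{lemma}\label{norm}
There is $k_0=k_0(\mu,\beta)$ such that, under any tame law, with probability at least $1-N^{-2\mu-1}$,
\[
\|W_0\|\le2\sigma+\gamma/2,\qquad\|W-W_0\|\le k_0\delta .
\]
\end{lemma}

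\begin{proof}
By (c), the first bound fails with $\PP$-probability at most $N\exp(-cN^{1-\beta/4})$. This is enough in view of (\ref{dom}).

The moment of order $2+2\beta$ gives $N\PP(|X_{12}|>b_1)\le CN^{-\beta/2}$. A given row therefore has $k_0$ or more entries above $b_1$ with $\QQ$-probability at most $CN^{-k_0\beta/2}$. For $k_0$ large, a union bound gives $\|W_2\|\le(k_0-1)\delta$ outside an event of probability $N^{-2\mu-2}$.

The same moment gives $N\EE[X_{12}^2;|X_{12}|>b_0]\le Cb_1^2$. Hence $\EE\exp(b_1^{-2}\sum_j(W_1)_{ij}^2)\le C$. So all rows of $W_1$ have squared norm at most $b_1$, except with $\QQ$-probability $CNe^{-1/b_1}$.

Write $W_1=U+U^T$ with $U$ upper triangular. In the manner of \cite{BL}, we test $U$ on vectors $a\in\{0,\pm1\}^n$. If $a$ has $k\geq1$ nonzero coordinates, put $\nu_i=\sum_ja_j^2U_{ij}^2$ and
\[
E_a=\Big\{|Ua|^2>k\sqrt{b_1},\ \ \max_i\nu_i\le b_1,\ \ \sum_i\nu_i\le kb_1\Big\}.
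\]
This event is determined by $k$ rows of $X$. Given the moduli of the entries, the $(Ua)_i$ are independent Rademacher sums. When $\nu_i\le b_1$, the conditional mean of $\exp((Ua)_i^2/4b_1)$ is at most $(1-\nu_i/2b_1)^{-1/2}\le e^{\nu_i/2b_1}$. Consequently
\[
\sum_a\QQ(E_a)\le\sum_{k\ge1}(4N)^k\exp\Big(\frac k2-\frac k{4\sqrt{b_1}}\Big),
\]
which is smaller than any power of $N$. We may thus assume that $|Ua|\le b_1^{1/4}|a|$ for all $a$.

Let $v$ be a unit vector with ordered moduli $v_1^*\ge\dots\ge v_n^*$, and put $v_{n+1}^*=0$. Then $v=\sum_k(v_k^*-v_{k+1}^*)a^{(k)}$, where $a^{(k)}$ is a vector as above with $k$ nonzero coordinates. Moreover
\[
\sum_k(v_k^*-v_{k+1}^*)\sqrt k\le\sum_kv_k^*/\sqrt k\le\sqrt{1+\log N}.
\]
Hence $\|W_1\|\le2b_1^{1/4}\sqrt{1+\log N}\le\delta$.
\end{proof}

We take $k_0\delta\le\gamma/2$. The event of the lemma is then contained in
\[
\cG=\{\|W\|\le2\sigma+\gamma\}.
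\]
Let $I$ be the set of rows that contain a large entry.

\begin{lemma}\label{iso}
Fix $x>2$ and let $N-2\le n\le N$. Under any tame law, with probability at least $1-2N^{-2\mu-1}$, the event $\cG$ holds together with the following two statements. Every unit vector $y$ supported on $I$ satisfies
\begin{equation}\label{iso1}
y^T(z_0-W)^{-1}y=1+O_*(\delta).
\end{equation}
Every unit eigenvector $v$ of $X$ with eigenvalue in $[z_0-\delta,z_0]$ satisfies
\begin{equation}\label{iso2}
v^TBv=1-\sigma^2+O_*(\sqrt\delta).
\end{equation}
\end{lemma}

\begin{proof}
The number of large entries is binomial with mean at most $CN^{1-\beta}$. By Chernoff's bound and (\ref{dom}), $|I|\le2N^{1-\beta/3}$ except with $\QQ$-probability $\exp(-cN^{1-\beta/3})$.

For a deterministic unit vector $y$ and $\lambda\in\{z_0,z_0\pm\sqrt\delta\}$, consider
\[
\Phi(W_0)=\max_{|v|\le1/\gamma}\big(2y\cdot v-v^T(\lambda-W_0)v\big).
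\]
This function is convex, $C$-Lipschitz and bounded by $CN$. It equals $y^T(\lambda-W_0)^{-1}y$ when $\|W_0\|\le2\sigma+\gamma$. That event and the law of $W_0$ are invariant under conjugation by signed permutations. So, on that event, $\Phi$ has the same mean as $n^{-1}\tr(\lambda-W_0)^{-1}$. Wigner's theorem and (c) give $\EE\Phi=m(\lambda)+o(1)$, uniformly in $y$. By (b),
\[
\PP(|\Phi-m(\lambda)|>\delta)\le C\exp(-cN^{1-\beta/4}).
\]
The unit vectors with at most $2N^{1-\beta/3}$ nonzero coordinates have a $\delta$-net of size $\exp(CN^{1-\beta/3}\log N)$. A union bound, (\ref{dom}) and Lemma \ref{norm} give $y^T(\lambda-W)^{-1}y=m(\lambda)+O_*(\delta)$ for all unit $y$ supported on $I$ and for the three values of $\lambda$. This contains (\ref{iso1}).

The left side is convex in $\lambda$, so its derivative at $z_0$ lies between two difference quotients. Thus $y^T(z_0-W)^{-2}y=-m'(z_0)+O_*(\sqrt\delta)$. If $Xv=\lambda v$ with $\lambda\in[z_0-\delta,z_0]$, then $v=(\lambda-W)^{-1}y$, where $y=Bv\ne0$ is supported on $I$. Therefore
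\[
v^TBv=\frac{y^T(\lambda-W)^{-1}y}{y^T(\lambda-W)^{-2}y}=\frac{m(z_0)}{-m'(z_0)}+O_*(\sqrt\delta).\qedhere
\]
\end{proof}

The number $1-\sigma^2$ is the familiar weight of an outlier on the entry that creates it \cite{BBP1,Han}. The lemma extends it to a number of outliers that grows as a power of $N$, and to conditioned laws.

\section{Large Deviations of the Top Eigenvalue}

We can now prove Theorem \ref{ldp}. Here $t=1$, $z=z_0$, $x$ is fixed, and $1\ll K\ll N$. Let $\eta>0$ be small.

\emph{Lower bound.} Let $\cD_n$ be the property that all entries have modulus at most $1-\eta$ and that no row has two large entries. Adding a row without large entries preserves it. This has probability at least $1-C\eps$, so (\ref{crit}) holds. All the conditions are decreasing in the independent variables $|X_{ij}|$, and Harris' inequality gives
\[
\PP(\cD_N)\ge(1-C\eps^2)^N\Big(1-\frac{\Lambda(1-\eta)}N\Big)^{N(N+1)/2}=\exp\big[-(1+o(1))(1-\eta)^{-\mu}K\big].
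\]
On $\cD_N$ we have $\|B\|\le1-\eta$. Conditionally on $\cD_N$, the event of Lemma \ref{iso} has probability tending to one. On it, (\ref{iso1}) and the Cauchy-Schwarz inequality give, for every vector $v$ with restriction $v_I$ to $I$,
\[
v^TBv\le(1-\eta)|v_I|^2\le(1-\eta)(1+O_*(\delta))\,v^T(z-W)v .
\]
For $\delta$ small in terms of $\eta$, this implies $z-X>0$. Hence $\PP(\lm(X)<z)\ge\frac12\PP(\cD_N)$.

\emph{Upper bound.} Remove two rows, as in (\ref{schur}), and let $y=He_+$ or $y=He_-$. We claim that
\begin{equation}\label{low}
\PP\big(y^Tf(X')y<\sigma^2-\eta\big)\le e^{-cN}.
\end{equation}
Let $\eta'$ be much smaller than $\eta$. The variables $\sqrt Ny_j$ are independent and symmetric, with a fixed law of variance $\sigma^2$. Choose $b$ such that $\EE[Ny_j^2;\sqrt N|y_j|\le b]\ge\sigma^2-\eta'$ and $\PP(\sqrt N|y_j|>b)\le\eta'/2$. Except with probability $e^{-cN}$, at most $\eta'N$ coordinates exceed $b/\sqrt N$ in modulus. By Wigner's theorem and (a), we may also assume that $\tr f(X')\ge(1-\eta')N$.

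Condition on $X'$ and on the positions and values of those coordinates. The other coordinates remain independent and symmetric, and $0\le f\le C$. So the conditional mean of $y^Tf(X')y$ is at least $\sigma^2-C\eta'$. By (b), the convex Lipschitz function $|f(X')^{1/2}y|$ has conditional variance $O(1/N)$, and its deviations of fixed size have probability $e^{-cN}$. This proves (\ref{low}).

If $\lm(X)<z$, then $G'\ge f(X')$ and $e_\pm^T\Sigma e_\pm>0$. Outside the two events in (\ref{low}), it follows that
\[
|X_{12}|<1+\eta-(X_{11}+X_{22})/2 .
\]
We apply this to all pairs of rows. Except with probability $e^{-cN}$, at least $(1-\eta)N$ diagonal entries exceed $-\eta$. All entries joining two such rows must then have modulus at most $1+2\eta$. Conditioning on the diagonal, we find
\[
\PP(\lm(X)<z)\le\exp\big[-(1+o(1))(1-\eta)^2(1+2\eta)^{-\mu}K\big]+e^{-cN}.
\]

Letting $\eta\to0$ gives $-K_N(2)^{-1}\log\PP(\lm(M)<x)\to S(x)^{-\mu}$. The limit is continuous in $x$, so the same holds with $\le x$. For $x<2$, Wigner's theorem and (a) give $\PP(\lm(M)\le x)\le e^{-cN}$. The large deviation upper bound for a closed set follows by considering its supremum. The lower bound for open intervals follows by subtraction, since $S^{-\mu}$ is strictly decreasing on $[2,\infty)$. This proves Theorem \ref{ldp}.

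\section{The Cavity Method in the Presence of a Wall}

From now on we assume (H2). The density $p_X$ of an unthinned entry then satisfies
\begin{equation}\label{dens}
\sup_{|s|>\delta}|s|\,p_X(s)\le\frac{C\eps}N,\qquad p_X(s)=(1+o(1))\frac{\mu\eps}{2N}|s|^{-1-\mu},\qquad |p_X'(s)|\le\frac{C\eps}N ,
\end{equation}
the last two uniformly in $1/2\le|s|\le3$.

For $z\in[z_0-\gamma,z_0]$, let $\cA_n$ be the event that the $n\times n$ corner has top eigenvalue below $z$. Put
\[
F_n=F_n(z)=\PP(\cA_n),\qquad q_n=1-F_{n+1}/F_n,\qquad\PP_n=\PP(\cdot\,|\,\cA_n),
\]
with $F_0=1$. Let $\EE_n$ be the expectation under $\PP_n$. We write $\widehat\EE_n$ when one or two fresh, unconditioned rows are added as in (\ref{schur}). On $\cA_n$ we split the resolvent as
\[
G=(z-X)^{-1}=f(X)+R,\qquad R\ge0,
\]
and we define
\[
Y=N^{-1}\tr R,\qquad\cG^*=\cG\cap\{\|G\|\le N\},\qquad\bar Y_n=\EE_n[Y;\cG^*].
\]
Finally, let $\sigma_n^2=\sigma^2n/N$ and $\bar u=(z+\sqrt{z^2-4\sigma_n^2})/2$. We measure fluctuations with $\omega(a)=\min(|a|,|a|^2)$, which satisfies $\omega(a+b)\le4\omega(a)+4\omega(b)$.

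\begin{lemma}\label{wall}
Uniformly in $n<N$, $t\in[0,1]$, $x\in[x_0,N]$ and $z\in[z_0-\gamma,z_0]$,
\begin{gather}
q_n\le C\rho,\qquad 1-\PP_n(\cG^*)\le C\rho,\qquad 0\le\bar Y_n\le C\eps\log N,\label{w1}\\
\widehat\EE_n\big[\omega(u-\bar u)+\min(w^2,1);\cG^*\big]\le C\rho,\label{w2}\\
\widehat\EE_n[u-\bar u;\cG^*]=-\sigma^2\bar Y_n+O(\rho).\label{w3}
\end{gather}
For $n\le N$ the law $\PP_n$ is tame, and every Borel function $\phi\ge0$ supported in $[2\sigma+2\gamma,\infty)$ satisfies
\begin{equation}\label{wegner}
\EE_n[\tr\phi(X);\cG]\le CK\int\phi .
\end{equation}
\end{lemma}

The proof occupies the rest of this section. We argue by induction on $n$, and assume that
\begin{equation}\label{ind}
q_j\le q\quad\text{for all }j<n,\qquad\text{where }\rho\le q\le\sqrt\rho .
\end{equation}
No constant below depends on $q$ or $n$. By (\ref{crit}), the laws $\PP_j$ with $j\le n$ are tame.

\subsection*{Eigenvalues close to the wall}

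Eq.~(\ref{wegner}) is a Wegner estimate \cite{Weg} for the conditioned matrix. The idea that a dilation of the disorder moves every eigenvalue lying outside the unperturbed spectrum is due to Klopp \cite{Klopp}; see also \cite{HK}. Here the role of the disorder is played by $B$.

Let $X(s)$ be the matrix with $X_{ij}=X_{ji}=s$ and all other entries frozen. By Rellich's theorem, its eigenvalues $\lambda_a(s)$ and eigenvectors $v_a(s)$ can be chosen analytic. For $i\ne j$ we have $\lambda_a'=2v_a(i)v_a(j)$. The polynomial $s\mapsto\det(\lambda-X(s))$ has degree at most two. So, for all but finitely many $\lambda$, at most two pairs $(a,s)$ solve $\lambda_a(s)=\lambda$. A change of variables gives
\begin{equation}\label{avg}
\int|\phi(X(s))_{ij}|\,ds\le\frac12\sum_a\int\phi(\lambda_a(s))\,|\lambda_a'(s)|\,ds\le\int\phi .
\end{equation}
For $i=j$ the degree is at most one and $\lambda_a'=v_a(i)^2$, so the outer inequality still holds. By (\ref{dens}), any variable $V\ge0$ that does not involve $X_{ij}$ satisfies
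\begin{equation}\label{avg2}
\EE\big[V\,|B_{ij}\phi(X)_{ij}|\big]\le\frac{C\eps}N\,\EE[V]\int\phi .
\end{equation}

On $\cG$, a unit eigenvector with eigenvalue at least $2\sigma+2\gamma$ has $v^TBv\ge\gamma$. Hence
\begin{equation}\label{dil}
\gamma\tr\phi(X)\le\tr B\phi(X)\le\sum_{i,j}|B_{ij}\phi(X)_{ij}| .
\end{equation}
In the term $(i,j)$, we bound the indicator of $\cA_n$ by that of the same event for the matrix without row $i$, and apply (\ref{avg2}). Since $F_{n-1}\le2F_n$, this proves (\ref{wegner}).

Let $\ell=z-2\sigma-2\gamma$. For $r\le\ell$, let $\cN(r)$ be the number of eigenvalues in $(z-r,z)$. We bound its second moment by interlacing, as in \cite{CGK}. On $\cA_n$ one has $\cN(r)\le1+\cN^{(i)}(r)$, where the superscript means that row $i$ is removed. The event $\cG$ also passes to this submatrix. Multiply (\ref{dil}) by $\cN(r)$, and use (\ref{avg2}) and then (\ref{wegner}) at size $n-1$. This gives
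\begin{equation}\label{count}
\EE_n[\cN(r);\cG]\le CKr,\qquad\EE_n[\cN(r)^2;\cG]\le CKr(1+Kr).
\end{equation}
With Lemma \ref{norm}, the first bound at $r=1/N$ gives $1-\PP_n(\cG^*)\le C\rho$.

On $\cG^*$ we have $Y\le2\sum_r\cN(r)/(Nr)$, where the sum runs over $r=\ell2^{-k}\ge1/N$, $k\ge0$. Thus $\bar Y_n\le C\eps\log N$. By H\"older's inequality and (\ref{count}), the $L^{1+\beta}$ norm of $\cN(r)1_\cG$ is at most $C(Kr)^{1/(1+\beta)}+CKr$. Minkowski's inequality then yields
\[
\|Y1_{\cG^*}\|_{1+\beta}\le C\eps^{1/(1+\beta)}\sum_r(Nr)^{-\beta/(1+\beta)}+C\eps\log N\le C\eps^{1/(1+\beta)} .
\]
The logarithm is thus present in the first moment of $Y$, but not in the moment of order $1+\beta$.

For a fresh row $h$, put $Z=h^TRh\ge0$. The Marcinkiewicz-Zygmund inequality gives $\|v\cdot h\|_{2+2\beta}^2\le C/N$ for every unit vector $v$. Diagonalising $R$, we see that the conditional mean of $Z^{1+\beta}$ is at most $CY^{1+\beta}$. The conditional mean of $Z$ is $(\sigma^2+O(\eps))Y$, by (\ref{rv}). That of $w^2$ is at most $N^{-2}\tr G^2\le C/N+2Y^2$. Since $\omega(Z)\le Z^{1+\beta}$ and $\min(Y^2,1)\le Y^{1+\beta}$, we obtain
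\begin{equation}\label{Z}
\widehat\EE_n\big[\omega(Z)+\min(w^2,1);\cG^*\big]\le C\rho,\qquad\widehat\EE_n[Z;\cG^*]=\sigma^2\bar Y_n+O(\rho).
\end{equation}

\subsection*{The bulk}

Let $Q$ be a deterministic complex symmetric matrix with $\|Q\|\le1$, and put $D_Q=h^TQh-\sigma^2N^{-1}\tr Q$. Then
\begin{equation}\label{quad}
|\EE D_Q|+\EE\,\omega(D_Q)\le C\rho .
\end{equation}
Indeed, the off-diagonal part of $h^TQh$ is centred, with second moment at most $2/N$. The diagonal terms coming from coordinates of modulus above $1$ have total $L^1$ norm $O(\eps)$. The other diagonal terms have total variance at most $\rho$, and total mean $\sigma^2N^{-1}\tr Q+O(\eps)$.

Next, (\ref{ind}) gives $F_n\ge e^{-2Nq}$. Dividing the bound (a) by $F_n$ and integrating, we find that for any $g$ of total variation at most $V$,
\begin{equation}\label{mom}
\EE_n\big|N^{-1}\tr g(X)-\EE_nN^{-1}\tr g(X)\big|^{2k}\le CV^{2k}q^k,\qquad k=1,2 .
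\end{equation}

To locate the mean, let $\zeta$ have imaginary part $\tau\in(0,1]$. Put
\[
\bar g=\EE_n\,n^{-1}\tr(\zeta-X)^{-1},\qquad b=\zeta-\sigma_n^2\bar g .
\]
The law $\PP_n$ is within total variation $q$ of the law obtained by adding a fresh row to a matrix $X'$ drawn from $\PP_{n-1}$. Exchangeability and the Schur formula therefore give
\[
\bar g=\widehat\EE_{n-1}\frac1{b-\Delta}+O(q/\tau),\qquad\Delta=h_0+h^T(\zeta-X')^{-1}h-\sigma_n^2\bar g .
\]
By interlacing and the same total variation bound, $\sigma^2\EE_{n-1}N^{-1}\tr(\zeta-X')^{-1}=\sigma_n^2\bar g+O(q/\tau)$. Then (\ref{quad}) and (\ref{mom}) give
\[
|\widehat\EE_{n-1}\Delta|\le Cq/\tau,\qquad \widehat\EE_{n-1}\omega(\Delta)\le Cq/\tau^2 .
\]
Both $b$ and $b-\Delta$ have imaginary part at least $\tau$, so
\[
\Big|\frac1{b-\Delta}-\frac1b-\frac\Delta{b^2}\Big|\le\frac{2\omega(\Delta)}{\tau^3}.
\]
Hence $\bar g=1/b+\kappa$ with $|\kappa|\le Cq/\tau^5$.

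We conclude with the stability argument of \cite{HT}. Let $m_n$ be the Stieltjes transform of the semi-circle law of variance $\sigma_n^2$. We have $b+\sigma_n^2/b=\zeta-\sigma_n^2\kappa$. If $|\kappa|\le\tau/2$, this identifies $1/b$ with $m_n(\zeta-\sigma_n^2\kappa)$, the only root of the quadratic equation in the lower half-plane. If $|\kappa|>\tau/2$, we use the trivial bound $|\bar g-m_n(\zeta)|\le2/\tau$. In both cases
\[
|\bar g-m_n(\zeta)|\le C|\kappa|/\tau^2\le Cq/\tau^7 .
\]
By the Helffer-Sj\"ostrand formula, the mean spectral measure and the semi-circle law then agree up to $O(q)$ on smooth, compactly supported functions. Apply this to $\chi_1$ and $f\chi_1$, where $0\le\chi_1\le1$ is a cutoff equal to $1$ on $[-3,3]$. Since $0\le f(1-\chi_1)\le C(1-\chi_1)$, the agreement extends to $f$. With $L=N^{-1}\tr f(X)$ and $\bar L=(n/N)m_n(z)$, and using (\ref{mom}), we have shown that
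\begin{equation}\label{L}
|\EE_nL-\bar L|\le Cq,\qquad\EE_n|L-\bar L|^{2k}\le Cq^k\quad(k=1,2).
\end{equation}

\subsection*{Closing the induction}

Since $\bar u=z-\sigma^2\bar L$, we have
\begin{equation}\label{dec}
u=\bar u-h_0-D_{f(X)}-\sigma^2(L-\bar L)-Z .
\end{equation}
Now $q_n$ is the probability that $u\le0$, and $\bar u\ge z/2>2/5$. So $u\le0$ requires one of the last four terms to exceed $1/10$ in modulus. We use the bound on $\PP_n(\cG^*)$, the bound $\EE h_0^2\le1/N$, Eqs.~(\ref{Z}) and (\ref{quad}), and the fourth moment in (\ref{L}). They give
\[
q_n\le C(\rho+q^2).
\]
For $n=0$ this is immediate, as $u=z-h_0$. With $q=\sqrt\rho$ we get $q_n\le2C\rho\le\sqrt\rho$, which closes the induction.

Thus (\ref{ind}) holds for all $n\le N$ with $q$ a constant multiple of $\rho$. Inserting (\ref{Z}), (\ref{quad}) and (\ref{L}), with this value of $q$, into (\ref{dec}) gives (\ref{w2}) and (\ref{w3}). Restricting the bounded variable $L-\bar L$ to $\cG^*$ costs only $O(\rho)$. This completes the proof of Lemma \ref{wall}.

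\section{Inserting the Large Entries}

Take $z=z_0$ and regard $F_N$ as a function $F(t)$ of the thinning parameter. Under (H2) the top eigenvalue has no atom at $x$, so $F(1)=\PP(\lm(M)\le x)$. At $t=0$ we have $X=W$, and Lemma \ref{norm} gives $F(0)\ge1-N^{-2\mu-1}$. Since $K\ge N^{-2\mu}$ for $x\le N$, it follows that $-\log F(0)=O(K\rho)$.

The law of each entry is affine in $t$, so that
\[
F'(t)=\sum_{i\le j}\int_{|s|>\delta}\big[\PP(\cA_N\,|\,X_{ij}=s)-\PP(\cA_N\,|\,X_{ij}=0)\big]p_X(s)\,ds .
\]
The diagonal terms contribute $O(\eps F_{N-1})$ in total. By (\ref{schur}), each off-diagonal term equals $F_{N-2}\widehat\EE_{N-2}\Psi$, where
\[
\Psi=1_{u_1,u_2>0}\int_{|s|>\delta}\Big[1_{|s+w|<\sqrt{u_1u_2}}-1_{|w|<\sqrt{u_1u_2}}\Big]p_X(s)\,ds .
\]
One always has $|\Psi|\le C\eps/N$. When $|u_1-1|$, $|u_2-1|$ and $|w|$ are at most $1/4$,
\[
N\Psi=-\tfrac12\big[\Lambda(\sqrt{u_1u_2}-w)+\Lambda(\sqrt{u_1u_2}+w)\big].
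\]
By (\ref{dens}), $\Lambda'(1)=-\mu_N\eps$ with $\mu_N\to\mu$, and $\Lambda',\Lambda''$ are $O(\eps)$ on $[1/2,3/2]$. We use Taylor's formula in this region, and the bound on $|\Psi|$ outside it. For all $u_1,u_2,w$ this gives
\[
\Big|N\Psi+\eps-\frac{\mu_N\eps}2(u_1+u_2-2)\Big|\le C\eps\big[\omega(u_1-1)+\omega(u_2-1)+\min(w^2,1)\big].
\]
Here $\bar u=1+O(1/N)$ and $F_{N-2}/F_N=1+O(\rho)$. Lemma \ref{wall} therefore yields
\[
-F'(t)/F(t)=K\big[1+\mu_N\sigma^2\bar Y_{N-2}(t)+O(\rho)\big].
\]
Integrating over $t$, we arrive at
\begin{equation}\label{master}
-\log\PP(\lm(M)\le x)=K\Big[1+\mu_N\sigma^2\int_0^1\bar Y_{N-2}(t)\,dt+O(\rho)\Big].
\end{equation}
Theorem \ref{unif} follows from $\bar Y_{N-2}\le C\eps\log N$.

\section{Level Repulsion and the Exponent $\mu=3$}

It remains to evaluate $\bar Y_{N-2}$. In this section $2<\mu<4$, $z=z_0$, and both $x>2$ and $t\in(0,1]$ are fixed. Then $\eps=N^{1-\mu/2+o(1)}$ and $\rho\le C\eps$. Put
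\[
T=\min(N,\eps^{-2}),\qquad\text{so that}\quad\log T=\big(\min(1,\mu-2)+o(1)\big)\log N .
\]
We shall prove that, for large $N$,
\begin{equation}\label{goal}
\bar Y_{N-2}(t)=\frac{t\mu\eps}{2(1-\sigma^2)}\log T+O_*\big(\sqrt\delta\,\eps\log N\big).
\end{equation}

\subsection*{The distance to the wall}

By (\ref{wegner}), the conditioned top eigenvalue is unlikely to be much closer to the wall than $1/K$. We need the converse. For $N-4\le n\le N$ and any positive sequence $r\to0$,
\begin{equation}\label{press}
\PP_n(\lm<z-r)\le\frac1{1+ctKr}.
\end{equation}

To prove this, let $E_{ij}$ be the event that rows $i$ and $j$ contain no large entry, except possibly $X_{ij}$. The pairs $i<j$ for which $E_{ij}$ holds and $X_{ij}\in[1/2,3]$ are disjoint. For a unit top eigenvector $v$, the sum of $2|v(i)v(j)|$ over these pairs is thus at most $1$. The convex function $\lambda_{ij}(s)=\lm(X(s))$ has derivative $2v(i)v(j)$ almost everywhere. Therefore
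\[
F_n(z)-F_n(z-r)\ge\sum_{i<j}\EE\Big[1_{E_{ij}}\int_{1/2}^31_{z-r\le\lambda_{ij}(s)<z}\,|\lambda_{ij}'(s)|\,t\,p_X(s)\,ds\Big].
\]
On $E_{ij}$ we have $\lambda_{ij}(3)\ge3-\delta>z$. If also $\lambda_{ij}(1/2)<z-r$, the function crosses the whole interval, and the integral is at least $ct\eps r/N$ by (\ref{dens}).

Now apply Lemma \ref{wall} at size $n-2$, with the wall at $z-r$. It shows that $(u_1,u_2,w)\to(1,1,0)$ in probability. The event $E_{ij}$ involves only the two fresh rows and has probability $1-O(\eps)$. So the two conditions hold together with probability at least $\frac12F_{n-2}(z-r)\ge\frac12F_n(z-r)$. Hence $F_n(z)-F_n(z-r)\ge ctKrF_n(z-r)$, which is (\ref{press}).

\subsection*{Reduction to a single entry}

Let $n=N-2$ and $\phi(\lambda)=(z-\lambda)^{-1}1_{1/N\le z-\lambda\le\delta}$. On $\cG^*$,
\[
0\le Y-N^{-1}\tr\phi(X)\le\cN(\ell)/(N\delta),
\]
and the right side has mean $O(\eps)$ on $\cG$. On the event of Lemma \ref{iso}, Eq.~(\ref{iso2}) gives
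\[
\tr B\phi(X)=\big(1-\sigma^2+O_*(\sqrt\delta)\big)\tr\phi(X).
\]
Outside that event both traces are $O(N^3)$, because $|v^TBv|\le2+\|W\|\le2+N$ for the eigenvectors involved. Its complement has probability $O(N^{-5})$ and can be ignored. By (\ref{avg2}), the diagonal entries of $B$ contribute $O(\eps\log N)$ to the mean of $\tr B\phi(X)$. Exchangeability and $\bar Y_n\le C\eps\log N$ then give
\begin{equation}\label{red}
\big(1-\sigma^2+O_*(\sqrt\delta)\big)\bar Y_n=\frac{n(n-1)}N\,\frac{F_{n-2}}{F_n}\,\widehat\EE_{n-2}J+O(\eps),
\end{equation}
where
\[
J=\int_{|s|>\delta}1_{\cA_n}\,1_{\|G\|\le N}\;s\,\phi(X(s))_{12}\;t\,p_X(s)\,ds .
\]
By (\ref{avg}) and (\ref{dens}), $|J|\le C\eps\log N/N$ always. It is therefore enough to compute $J$ on an event whose probability tends to one.

\subsection*{The typical environment of an entry}

In the notation of (\ref{schur}), with $X'$ drawn from $\PP_{n-2}$, the block inversion formula reads
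\begin{equation}\label{block}
G=\begin{pmatrix}0&0\\0&G'\end{pmatrix}+V\Sigma^{-1}V^T,\qquad V=\begin{pmatrix}\mathrm{Id}_2\\G'H\end{pmatrix}.
\end{equation}
The matrix $V$ does not depend on $s$. We claim that, with probability tending to one,
\begin{gather}
|u_1-1|,\ |u_2-1|,\ |w|\le\eps^{1/4},\qquad\|G'\|\le N/2,\label{t1}\\
\|V\|^2\le N^{1+\delta}/T,\qquad|Ve_\pm|^2\ge N^{1-\delta}/T.\label{t2}
\end{gather}
Note that $N/T=\max(1,4K^2/N)$. This is where the threshold $K\sim\sqrt N$, that is $\mu=3$, enters.

The bounds on $u_1,u_2,w$ follow from (\ref{w1}) and (\ref{w2}). By (\ref{wegner}) and Lemma \ref{norm}, with probability tending to one $X'$ satisfies $\cG$ and $\|G'\|\le KN^{\delta/2}\le N/2$. This proves (\ref{t1}).

On that event, (\ref{wegner}) applied to $(z-\lambda)^{-2}$ bounds the mean of $\tr G'^2$ by $CN+CK^2N^{\delta/2}$. Given $X'$, the mean of $\|V\|^2$ is at most $1+2N^{-1}\tr G'^2$. Markov's inequality gives the upper bound in (\ref{t2}).

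For the lower bound, $|Ve_\pm|\ge1$ settles the case $T=N$. In the other case, let $v$ be a unit top eigenvector of $X'$. Then
\[
|Ve_\pm|\ge\|G'\|\,|v\cdot He_\pm| .
\]
By (\ref{press}), $\|G'\|\ge KN^{-\delta/8}$ with probability tending to one. Except with probability $O(\eps)$, the two fresh rows are unaffected by the thinning. A linear combination of independent copies of $\xi$, with a unit vector of coefficients, has density at most $C\|p\|_\infty$ \cite{RV}. So $|v\cdot He_\pm|\ge N^{-1/2-\delta/8}$ with probability tending to one. Thus $|Ve_\pm|^2\ge K^2N^{-1-\delta/2}\ge N^{1-\delta}\eps^2$, and (\ref{t2}) is proved.

\subsection*{The logarithmic integral}

Assume (\ref{t1}) and (\ref{t2}), and put $d=\sqrt{u_1u_2}-|s+w|$. The event $\cA_n$ is $\{d>0\}$. When $\|G\|\le N$ we have $\|G-\phi(X)\|\le1/\delta$. Up to an error $O(\eps/N)$ in $J$, we may therefore replace $\phi(X)_{12}$ by
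\[
G_{12}=\frac{s+w}{u_1u_2-(s+w)^2}.
\]
Since $|sG_{12}|\le C/d$, the range $d\ge1/\log N$ contributes $O(\eps\log\log N/N)$.

The range $0<d<1/\log N$ consists of two intervals, near $s=1$ and $s=-1$. There, uniformly,
\[
sG_{12}=\frac{1+o(1)}{2d},\qquad p_X(s)=(1+o(1))\frac{\mu\eps}{2N}.
\]
The smaller eigenvalue of $\Sigma$ is $(1+o(1))d$, and its unit eigenvector is $e=e_\pm+O(\eps^{1/4})$. For $\delta<\beta/4$ we have $\eps^{1/4}N^\delta\to0$, so (\ref{t2}) gives $|Ve|^2\ge(1-o(1))N^{1-\delta}/T$. Both terms in (\ref{block}) are nonnegative matrices, and hence
\[
\frac{N^{1-\delta}}{2Td}\le\|G\|\le\frac N2+\frac{2N^{1+\delta}}{Td}.
\]
The constraint $\|G\|\le N$ thus holds for $d\ge4N^\delta/T$, and fails for $d<N^{-\delta}/(2T)$. Integrating $1/(2d)$ over the two intervals, we find
\[
J=\frac{t\mu\eps}{2N}\big[\log T+O_*(\delta\log N)\big].
\]
Together with (\ref{red}), this proves (\ref{goal}).

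Finally, $\bar Y_{N-2}(t)/(\eps\log N)$ is bounded uniformly in $t$. Dominated convergence allows us to insert (\ref{goal}) into (\ref{master}), with the result
\[
-\log\PP(\lm(M)\le x)-K=\frac{\mu^2\sigma^2}{4(1-\sigma^2)}\,K\eps\log T+O_*\big(\sqrt\delta\,K\eps\log N\big)
\]
for large $N$. The left side does not depend on $\delta$. We let $N\to\infty$ and then $\delta\to0$, and use $\eps=2K/N$ and $\sigma=1/S$. This proves Theorem \ref{second}.

\section{Conclusion and open problems}

We have shown that the rule $S\mapsto S+1/S$ of \cite{BBP1,BBP2} governs much more than the limit law of the top eigenvalue. It gives the large deviation rate for all $2<\mu<4$, and, for smooth tails, the probability itself when $\mu>3$. The first correction comes from the eigenvalues close to the wall. It changes the probability by a power of $N$ for an inverse cubic tail, and its coefficient has a kink at $\mu=3$. Eqs.~(\ref{wegner}) and (\ref{press}) also show that the conditioned top eigenvalue sits at a distance of order $1/K$ from the wall.

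Several questions are left open. We have not computed the term of order $K^2/N$, nor treated asymmetric entries. Some smoothness of the tail is used in an essential way in Theorems \ref{unif} and \ref{second}, whereas the limit theorems of \cite{ABP,Dia} need none. Our estimates require a gap between the wall and the Wigner sea, and do not describe the crossover to $x<2$, where the sea itself must be compressed. For L\'evy matrices, with $\mu<2$, a bounded top eigenvalue requires the removal of a number of entries proportional to $N$, so that $\eps$ is no longer a small parameter. Finally, we expect a similar threshold for sample covariance matrices. This would be of some practical interest, since tail exponents close to $3$ are reported for financial returns \cite{BBP2}.

\end{document}
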